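# A third phase for random quadratic Julia sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider random compositions of the maps $z^2+c_n$, with the $c_n$ independent and uniform on a disk. Watanabe proved that, if the interior of the disk contains a superattracting parameter, then either all Julia sets are connected or almost all are totally disconnected. He asked what happens without this hypothesis. We show that the general statement is a trichotomy, valid for every compactly supported law whose support has an interior point. In the third phase, the filled Julia set almost surely consists of infinitely many components with interior and uncountably many single points. This phase occurs for disks in every hyperbolic component of the Mandelbrot set. We also determine the phase transition exactly for all centres in $[-3/4,1/4]$ and for the centre $-1$.

## 1. Introduction

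Write $f_a(z)=z^2+a$, $D_R=B(0,R)$ and $\mathbb D=D_1$, and let $\mathcal M$ be the Mandelbrot set. Let $\omega=(c_n)$ be an i.i.d. sequence whose law has compact support $S\subset\mathbb C$. Put
$$f_{m,n}=f_{c_n}\circ\dots\circ f_{c_{m+1}},\qquad K_\omega=\{z: f_{0,n}(z)\not\to\infty\},\qquad J_\omega=\partial K_\omega ,$$
$$T=\mathbb P(0\notin K_\omega),\qquad \hat K=\bigcap_{\omega\in S^{\mathbb N}}K_\omega .$$
When $S=\bar B(c,r)$ we write $\hat K(c,r)$. With $\sup\emptyset=0$, define
$$r_{\rm con}(c)=\sup\{r>0: 0\in\hat K(c,r)\},\qquad r_{\rm bif}(c)=\sup\{r>0:\hat K(c,r)\ne\emptyset\}.$$
Clearly $r_{\rm con}\le r_{\rm bif}$. A bounded minimal set exists exactly when $\hat K\neq\emptyset$, so $r_{\rm bif}$ is the bifurcation radius of [W].

### Known results

**(K1)** $J_\omega$ is connected if and only if $(f_{m,n}(0))_{n>m}$ is bounded for every $m\ge0$ (Brück, Büger and Reitz [BBR]).

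**(K2)** For the uniform law on $\bar B(0,r)$ with $r>1/4$, $J_\omega$ is almost surely totally disconnected (Lech and Zdunik [LZ]). More generally, if $\hat K=\emptyset$, then $T=1$ and $J_\omega$ is almost surely totally disconnected [W, Corollary 3.9].

**(K3)** The main theorem of Watanabe [W, Theorem 4.6] concerns the uniform law on $\bar B(c,r)$, and assumes that $B(c,r)$ contains a superattracting parameter. If $r\le r_{\rm bif}(c)$, then $T=0$ and every $J_\omega$ is connected. Otherwise $T=1$ and almost every $J_\omega$ is totally disconnected.

**(K4)** The following estimates are in [W, §4].

- $r_{\rm bif}(c)\le\operatorname{dist}(c,\partial\mathcal M)$ for all $c$.
- $r_{\rm bif}(c)=1/4-c$ on $[0,1/4]$, and $r_{\rm bif}(c)\le 1/4-c-c^2$ on $[-1/2,0)$.
- $0.0386\le r_{\rm bif}(-1)\le0.0399217$.

**(K5)** Suppose that $\bar B(c,r)$ contains a superattracting parameter, and that some composition of maps $f_a$ with $a\in\bar B(c,r)$ has a parabolic periodic point. Then $r_{\rm bif}(c)\le r$ [W, Theorem 4.19].

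Question 5.5 of [W] asks whether (K3) can be generalized to disks without superattracting parameters. The later work that I know of treats other families [AHS] or other noise models [E], and leaves this open.

### New results

**Theorem A.** *Suppose that $S$ has an interior point. Exactly one of the following holds.*

* **(I)** *$0\in\hat K$. Then $T=0$ and every $J_\omega$ is connected.*
* **(II)** *$0\notin\hat K$ and $\hat K\ne\emptyset$. Then $0<T<1$. Almost surely, $K_\omega$ has countably infinitely many components with nonempty interior and uncountably many other components, and each of the latter is a single point. In particular, $J_\omega$ is almost surely neither connected nor totally disconnected.*
* **(III)** *$\hat K=\emptyset$. Then $T=1$ and $J_\omega$ is almost surely totally disconnected.*

*For $S=\bar B(c,r)$, with any $c\in\mathbb C$ and $r>0$, the three cases are respectively*
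$$r\le r_{\rm con}(c),\qquad r_{\rm con}(c)<r\le r_{\rm bif}(c),\qquad r>r_{\rm bif}(c).$$

Cases (I) and (III) are (K1) and (K2); the new part is (II). In this language, (K3) says that (II) cannot occur when the open disk contains a superattracting parameter. Our main result is that (II) does occur. It can even occupy almost all of the interval $(0,r_{\rm bif}(c)]$.

**Theorem B.** *Let $W$ be any hyperbolic component of $\mathcal M$. Let $c_0\in\partial W$ be a parameter whose indifferent cycle has multiplier $e^{2\pi i\theta}$, with $\theta$ irrational of bounded type. As $c\to c_0$ nontangentially in $W$,*
$$r_{\rm bif}(c)\asymp|c-c_0|,\qquad r_{\rm con}(c)=o(|c-c_0|).$$
*Consequently the open set $\{c:r_{\rm con}(c)<r_{\rm bif}(c)\}$ meets every hyperbolic component, and its closure contains $\partial\mathcal M$.*

Theorems A and B answer Question 5.5. The next theorem gives centres for which the dichotomy holds at every radius, and locates the transition.

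**Theorem C.**

1. *For $-3/4\le c\le0$,*
$$r_{\rm con}(c)=r_{\rm bif}(c)=\tfrac14\left(1+\tfrac{4c}3\right)^{3/2}.$$
*For $0\le c\le 1/4$, both radii equal $1/4-c$.*
2. *If $c=1/4-re^{i\varphi}$ with $0<r\le1/30$ and $\cos\varphi\ge3/4$, then $r_{\rm con}(c)=r_{\rm bif}(c)=\operatorname{dist}(c,\partial\mathcal M)=r$.*
3. *If $r_{\rm bif}(c)=\operatorname{dist}(c,\partial\mathcal M)>0$, then $c$ is in the main cardioid and this distance is $|c-1/4|$.*
4. *$r_{\rm con}(-1)=r_{\rm bif}(-1)$ is the largest $r$ for which there are closed disks $B_0,B_1$ with real centres such that*
$$f_{-1}(B_0)+\bar D_r\subset B_1,\qquad f_{-1}(B_1)+\bar D_r\subset B_0. \tag{1}$$
*It is an algebraic number, and it is at least $0.03988$.*

Part 1 gives $r_{\rm bif}(-3/4+\epsilon)=2(\epsilon/3)^{3/2}$, the case singled out in [W, Question 5.6]. Parts 2 and 3 settle [W, Question 5.1]. For $c\notin\partial\mathcal M$, the inequality $r_{\rm bif}(c)\le\operatorname{dist}(c,\partial \mathcal M)$ is strict outside the main cardioid. Contrary to the conjecture made there, equality holds on a set with interior. Part 4 answers [W, Question 5.4] for $c=-1$.

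## 2. Preliminaries

We use standard facts on iteration and conformal mapping from [M] and [P].

A *word* is a finite composition of maps $f_a$ with $a\in S$. A set is *invariant* if every word maps it into itself. Fix $R$ such that $|f_a(z)|\ge2|z|$ whenever $|z|\ge R$ and $a\in S$.

The set $\hat K\subset D_R$ is compact, and it is the largest bounded invariant set. Its interior is invariant. By the maximum principle, if $\hat K$ contains a Jordan curve, then it contains the inside of that curve. Hence the components of $\operatorname{int}\hat K$ are simply connected.

Escape to infinity is an open condition, so $\hat K(c,r)=\bigcap_{r'<r}\hat K(c,r')$. The suprema defining $r_{\rm con}$ and $r_{\rm bif}$ are therefore attained when positive. This proves the last assertion of Theorem A. Both radii are 1-Lipschitz in $c$, since $\bar B(c',r-|c-c'|)\subset\bar B(c,r)$.

**Lemma 1.** *Suppose $\hat K\neq\emptyset$, and let $g$ be a word whose last parameter lies in $\operatorname{int}S$. Then $g(\hat K)\subset\operatorname{int}\hat K$, and $g$ has an attracting cycle in $\operatorname{int}\hat K$.*

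*Proof.* Varying the last parameter gives $g(\hat K)+D_\delta\subset\hat K$ for some $\delta>0$. The compact set $g(\hat K)$ meets only finitely many components of $\operatorname{int}\hat K$. So some component $U$ satisfies $g^p(U)\subset U$ for some $p\geq 1$. The set $g^p(\bar U)$ is compact, connected and contained in $\operatorname{int}\hat K$, hence in $U$. By the Schwarz lemma, $g^p$ has an attracting fixed point in $U$. ∎

## 3. Proof of Theorem A

Only case (II) remains. The absorption argument in Step 1 follows the idea of Sumi's cooperation principle [S]. The nested pieces follow Branner and Hubbard [BH].

Extend $(c_n)$ to a two-sided i.i.d. sequence. Let $K_n$ be the filled Julia set of $(c_{n+1},c_{n+2},\dots)$, so that $K_0=K_\omega$.

A *piece of depth $k$ at time $n$* is a component of $f_{n,n+k}^{-1}(D_R)$. It is a Jordan domain, and $f_{n,n+k}$ maps it properly onto $D_R$. Each component of $K_n$ is the intersection of the nested pieces that contain it. For $m<n$, the map $f_{m,n}$ sends each component of $K_m$ onto a component of $K_n$.

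### Step 1. Absorption

Fix $a\in\operatorname{int}S$. By Lemma 1, $f_a$ has an attracting cycle in $\operatorname{int}\hat K$. The basin $\mathcal B$ of this cycle contains $0$ and equals the interior of the filled Julia set of $f_a$. It also contains $\hat K$, because $f_a(\hat K)\subset\operatorname{int}\hat K\subset\mathcal B$.

Some iterate of $f_a$ sends $0$ into $\operatorname{int}\hat K$. Since $0\notin\hat K$, some word sends $0$ outside $\bar D_R$. Nearby words behave in the same way, so $0<T<1$.

Let $O=\operatorname{int}\hat K\cup\{|z|>2R\}$, an open invariant set. We have:

> $(*)$ Every finite set $E$ is mapped into $O$ by a word whose parameters are as close to $a$ as we wish.

Indeed, $J(f_a)$ is closed and nowhere dense. So we can choose $b$ near $a$ with $f_b(E)\cap J(f_a)=\emptyset$, and then iterate $f_a$.

By $(*)$ and compactness of $\bar D_{2R}$, there are $N$ and $\beta>0$ such that $\mathbb P(f_{0,N}(z)\in O)\ge\beta$ for all $z$. Hence
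$$\mathbb P(f_{-n,0}(0)\notin O)\le(1-\beta)^{\lfloor n/N\rfloor}.$$
By the Borel–Cantelli lemma, the set $E_\omega=\{f_{m,0}(0):m<0\}\setminus O$ is almost surely finite.

### Step 2. Good times

Choose a compact set $Q\subset\mathcal B$ whose interior contains $\hat K$ and the closure of the $f_a$-orbit of $0$. Choose a finite union $Q'\subset\mathcal B$ of closed disks with $Q\subset\operatorname{int}Q'$. Put
$$X=D_{2R}\setminus Q,\qquad Y=D_R\setminus Q',$$
so that $Y\Subset X$.

Choose $\ell$ with $f_a^\ell(Q')\subset\operatorname{int}\hat K$. Then choose an open disk $S_0\subset S$ about $a$ so small that words with parameters in $S_0$ have two properties:

- those of length $\ell$ map $Q'$ into $\hat K$;
- those of length at most $\ell$ map $0$ into $Q$.

Since $0\in Q'$ and $\hat K\subset Q$, all words with parameters in $S_0$ map $0$ into $Q$.

Given an integer $L\ge\ell$, call a time $n$ *good* if the following hold.

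* **(G1)** $f_{m,n}(0)\notin X$ for all $m<n$.
* **(G2)** $f_{n,n+\ell}(Q')\subset\hat K$. In particular, $Q'\subset K_n$.
* **(G3)** No piece of depth $L$ at time $n$ contains two distinct components of $K_n$ that meet $Q'$.

We show that $n$ is good with positive probability when $L$ is large.

By $(*)$ and independence, with positive probability there is an $n\geq 1$ such that $c_1,\dots,c_n\in S_0$ and $f_{0,n}(E_\omega)\subset O$. Such an $n$ satisfies (G1). By stationarity, (G1) has positive probability at each fixed time.

Condition (G2) also has positive probability. When it holds, $Q'$ meets only finitely many components of $K_n$, so (G3) holds for all large $L$. Fix $L$ such that (G2) and (G3) hold together with positive probability. This event is Borel: under (G2), condition (G3) says that two disks of $Q'$ in a common piece of depth $L$ lie in a common piece of every depth.

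Condition (G1) depends on $(c_j)_{j\le n}$, while (G2) and (G3) depend on $(c_j)_{j>n}$. So $n$ is good with positive probability. By the ergodic theorem, good times almost surely have a positive density. Keeping every $L$-th one, we obtain good times $0\le n_1<n_2<\cdots$ with
$$n_{i+1}-n_i\ge L,\qquad n_{i+2}-n_i=o(i).$$

Put $F_i=f_{n_i,n_{i+1}}$. By (G1), $F_i$ has no critical value in $X$. By (G2) and the choice of $R$, we have $F_i^{-1}(X)\subset Y$.

Give each component of $X$ and of $Y$ its hyperbolic metric. Since $Y\Subset X$, the metric of $Y$ is at least $\Lambda$ times that of $X$, for some $\Lambda>1$. Therefore every covering $F_i:F_i^{-1}(X)\to X$ expands the metric of $X$ by at least $\Lambda$.

### Step 3. Every component is a point or has interior

It suffices to treat a component $C_1$ of $K_{n_1}$. Let $C_i=f_{n_1,n_i}(C_1)$, and let $P_i^k$ be the component of $f_{n_i,n_{i+k}}^{-1}(D_R)$ containing $C_i$. Then $F_i:P_i^{k+1}\to P_{i+1}^k$ is proper, and $\bigcap_kP_i^k=C_i$.

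*Case 1: $P_i^2\cap Q'=\emptyset$ for infinitely many $i$.*

For such $i$ we have $\overline{P_i^2}\subset\bar Y$. The curve $\partial P_i^2\subset\bar D_R$ lies on a real algebraic curve of degree $2d$, where $d=2^{n_{i+2}-n_i}$. By Crofton's formula its Euclidean length is at most $2\pi Rd$. Hence its length in the metric of $X$ is at most $e^{o(i)}$.

By (G1), $\overline{P_i^2}$ contains no critical value of $f_{n_1,n_i}$. Pulling back its boundary gives a Jordan curve surrounding $C_1$, of length at most $\Lambda^{-(i-1)}e^{o(i)}$ in the metric of $X$. This metric dominates a constant multiple of the Euclidean metric. So $C_1$ is a point.

*Case 2: $P_i^2\cap Q'\ne\emptyset$ for all $i\ge i_0$.*

For $i\ge i_0$, let $C_i^*\subset P_i^2$ be a component of $K_{n_i}$ that meets $Q'$. It contains a disk of $Q'$. By (G3), $Q'\cap P_i^1\subset C_i^*$. The set $F_i(C_i^*)$ lies in $P_{i+1}^1$ and meets $\hat K\subset Q'$. Hence $F_i(C_i^*)=C_{i+1}^*$.

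We prove by induction on $k$ that $C_i^*\subset P_i^k$ for all $i\ge i_0$. This holds for $k=1$. Assume it for $k$. By (G1), the critical values of $F_i:P_i^2\to P_{i+1}^1$ lie in
$$Q\cap P_{i+1}^1\subset C_{i+1}^*\subset P_{i+1}^k .$$
By the Riemann–Hurwitz formula, the preimage of $P_{i+1}^k$ in $P_i^2$ is connected. So this preimage is $P_i^{k+1}$, and it contains $C_i^*$. This completes the induction.

It follows that $C_i=C_i^*$. So $C_i$ has nonempty interior, and hence so does $C_1$.

### Step 4. Counting components

Since $T>0$, almost surely $0\notin K_m$ for infinitely many $m>0$. By (K1), every $K_n$ is then disconnected.

A piece of depth $n$ at time $0$ maps onto $D_R\supset K_n$. It therefore contains at least two components of $K_0$, and hence two disjoint deeper pieces. This gives an infinite binary tree of pieces, so $K_0$ has uncountably many components.

Every piece also contains a preimage of a point of $\operatorname{int}\hat K$, and hence a component with interior. So there are infinitely many components with interior, and they are necessarily countable in number. The boundary of such a component is a nondegenerate continuum in $J_\omega$. ∎

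## 4. Proof of Theorem B

The idea is that, in the linearizing coordinate $z=h(w)$ of a Siegel disk, additive noise is multiplied by $1/|h'(w)|$. Lemma 2 bounds the mean of such a factor on a domain that is invariant under noise. Lemma 3 shows that for the whole Siegel disk this mean is infinite.

Let $p$ be the period of $W$, and put $F_c=f_c^p$, $F=F_{c_0}$ and $\lambda_0=e^{2\pi i\theta}$. We use the following result.

> **Zhang's theorem [Z].** A fixed Siegel disk of a rational map of degree at least two, with rotation number of bounded type, is a quasidisk whose boundary contains a critical point.

Apply this to $F$. The $p$ Siegel disks in the cycle of $f_{c_0}$ are quasidisks. By the chain rule, one of them, $\Delta$, has $0$ on its boundary. Let $h:\mathbb D\to\Delta$ be conformal with
$$F(h(w))=h(\lambda_0w),\qquad h(1)=0 .$$
Extend $h$ to a $K$-quasiconformal homeomorphism of $\mathbb C$.

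The boundaries of the other $p-1$ disks are disjoint from $\partial\Delta$. Indeed, a nonempty intersection would be closed and $F$-invariant, hence all of $\partial\Delta$, and the two Jordan domains would coincide.

Below, $\int$ denotes the mean over $|\zeta|=1$.

### 4.1. An inequality for invariant domains

**Lemma 2.** *Let $\psi:\mathbb D\to U$ be a conformal map onto a bounded domain. Let $G$ be holomorphic on $U$ with $G(U)+D_r\subset U$, and suppose that $G$ fixes $\psi(0)$ with multiplier $\lambda$. Put $g=\psi^{-1}\circ G\circ\psi$. Then*
$$r\int\frac1{|\psi'(g(t\zeta))|}\le1-|\lambda|^2\qquad(0<t<1).$$

*Proof.* The Schwarz lemma gives $\operatorname{dist}(\psi(w),\partial U)\le(1-|w|^2)|\psi'(w)|$. Hence $r/|\psi'\circ g|\le1-|g|^2$ on $\mathbb D$. The left side is subharmonic, so for $t<t'<1$,
$$r\int\frac1{|\psi'(g(t\zeta))|}\le r\int\frac1{|\psi'(g(t'\zeta))|}\le1-\int|g(t'\zeta)|^2\le1-|\lambda|^2t'^2 .$$
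The last step is Parseval's identity with $g'(0)=\lambda$. Let $t'\to1$. ∎

### 4.2. Irregularity of the Siegel disk

The next proof uses precritical points on $\partial\Delta$ to force distortion at all scales, in the spirit of Graczyk and Jones [GJ].

**Lemma 3.** $\displaystyle\int|h'(t\zeta)|^{-1}\to\infty$ *as $t\to1$.*

*Proof.* Since $\theta$ has bounded type, there is $\gamma\in(0,1/2)$ with $|\lambda_0^k-1|\ge2\gamma/k$ for all $k\ge1$. Let $q$ be large and $1\le j\le q$. Put
$$\zeta_j=\lambda_0^{j-q},\qquad V=h\big(B(\lambda_0^j,\gamma/q)\big).$$

*A quadratic model at $h(\zeta_j)$.* The critical values of $F^q$ are the points $f_{c_0}^k(0)$ with $1\le k\le pq$. Those on $\partial\Delta$ are $h(\lambda_0),\dots,h(\lambda_0^q)$. The others lie on the boundaries of the other Siegel disks. So for large $q$, the only critical value of $F^q$ in $V$ is $h(\lambda_0^j)=F^q(h(\zeta_j))$.

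The orbit of $h(\zeta_j)$ under $f_{c_0}$ hits $0$ exactly once, at time $p(q-j)<pq$. Hence the component $V'$ of $F^{-q}(V)$ containing $h(\zeta_j)$ is a double cover of $V$, branched only at that point. There are therefore conformal maps $\sigma:\mathbb D\to V$ and $\tau:\mathbb D\to V'$ with
$$\tau(0)=h(\zeta_j),\qquad F^q(\tau(\xi))=\sigma(\xi^2).$$

For $0\le t<\gamma$, the point $y(t)=h((1-t/q)\zeta_j)$ lies in $V'$. Write $y(t)=\tau(\xi(t))$. Then $\xi(t)^2=\chi(-t/\gamma)$, where
$$\chi(w)=\sigma^{-1}\big(h(\lambda_0^j(1+\gamma w/q))\big)$$
is a $K$-quasiconformal homeomorphism of $\mathbb D$ fixing $0$. Mori's inequality $|\chi(w)|\le16|w|^{1/K}$, applied to $\chi$ and to $\chi^{-1}$, gives
$$\left(\frac t{16\gamma}\right)^K\le|\xi(t)|^2\le16\left(\frac t\gamma\right)^{1/K}.$$

By Koebe's distortion theorem, for $|\xi|\le1/2$ we have
$$|(F^q)'(\tau(\xi))|\asymp|\xi|\,|\sigma'(0)/\tau'(0)|$$
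with absolute constants. Choose $t_2<\gamma$ such that $16(t_2/\gamma)^{1/K}\le1/4$, and then choose $t_1\in(0,t_2)$ small enough. We obtain constants $t_1,t_2$, independent of $q$ and $j$, such that
$$|(F^q)'(y(t_2))|\ge e^2\,|(F^q)'(y(t_1))| . \tag{2}$$

*Oscillation on a set of definite measure.* Define
$$u_q(w)=\log|(F^q)'(h(w))|=\log|h'(\lambda_0^qw)|-\log|h'(w)|,$$
$$\Theta_q(\zeta)=u_q((1-t_2/q)\zeta)-u_q((1-t_1/q)\zeta).$$
By (2), $\Theta_q(\zeta_j)\ge2$ for $1\le j\le q$.

Koebe's estimate $|h''(w)/h'(w)|\le6/(1-|w|)$ shows that $\Theta_q$ is $(24q/t_1)$-Lipschitz in arc length on the unit circle. The $q$ points $\zeta_j$ are $2\gamma/q$-separated. Hence the set $\{\Theta_q\ge1\}$ has length at least $t_1/12$ for all large $q$.

*Conclusion.* The means in the lemma increase with $t$. Suppose that they are bounded. Then $1/h'$ belongs to the Hardy space $H^1$, so it has finite nonzero nontangential limits almost everywhere.

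Let $q\to\infty$ through integers with $|\lambda_0^q-1|\le2\pi/q$. The four points
$$(1-t_i/q)\zeta,\qquad (1-t_i/q)\lambda_0^q\zeta\qquad(i=1,2)$$
then tend to $\zeta$ nontangentially. So $\Theta_q\to0$ almost everywhere, and hence in measure. This contradicts the lower bound just proved. ∎

### 4.3. Convergence of the linearizing maps

The fixed point $h(0)$ of $F$ continues holomorphically to a fixed point $z(c)$ of $F_c$, with multiplier $\lambda=\lambda(c)$. It is classical that $\lambda'(c_0)\ne0$ [DH]. Put $\epsilon=1-|\lambda(c)|$. Nontangential approach means that
$$|c-c_0|\le A\epsilon$$
for a constant $A$. In particular, $\epsilon\asymp|c-c_0|$. All limits below are taken in this sense.

Let $h_c$ be the germ satisfying
$$h_c(0)=z(c),\qquad h_c'(0)=h'(0),\qquad F_c(h_c(w))=h_c(\lambda w).$$
By [M, Lemma 8.5], $h_c$ continues analytically to a maximal disk $D_{R_c}$. It extends homeomorphically to the closed disk, and $h_c(\partial D_{R_c})$ contains a critical point of $F_c$.

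Results like the following go back to Yoccoz [Y]; see also [BP]. We include a proof.

**Lemma 4.** *$\liminf R_c\ge1$, and $h_c\to h$ locally uniformly in $\mathbb D$.*

*Proof.* Fix $s<1$. Put $k_c=h+z(c)-h(0)$ and $G_c=k_c^{-1}\circ F_c\circ k_c$. The function $G_c(w)/(\lambda(c) w)$ is holomorphic near $\{c_0\}\times\bar D_s$. It equals $1$ when $c=c_0$ or $w=0$. Hence
$$G_c(w)=\lambda w\exp\big((c-c_0)b(w)+O(|c-c_0|^2)\big),$$
where $b$ is holomorphic and $b(0)=0$.

Since $\lambda_0$ is not a root of unity, we can fix $N$ with $\big|\sum_{n<N}b(\lambda_0^nw)\big|\le N/(2A)$ on $\bar D_s$. For $c$ near $c_0$ and $w\in\bar D_s$,
$$\log|G_c^N(w)/w|\le-N\epsilon+N\epsilon/2+O(\epsilon^2)<0 .$$
Also, $G_c^N$ converges to a rotation on a neighbourhood of $\bar D_s$. So $G_c^N$ is a univalent self-map of $D_s$ that attracts $D_s$ to $0$.

The Koenigs function $\phi_c=\lim_n\lambda^{-nN}G_c^{nN}$ of $G_c$ is therefore univalent on $D_s$, with $\phi_c(0)=0$ and $\phi_c'(0)=1$. These functions form a normal family. Every limit $\phi$ satisfies $\phi(\lambda_0w)=\lambda_0\phi(w)$, so it is the identity.

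Thus $h_c=k_c\circ\phi_c^{-1}$ is eventually defined on each compact subdisk of $D_s$, and converges there to $h$. ∎

### 4.4. Proof that $r_{\rm bif}(c)\asymp\epsilon$

By (K4), $r_{\rm bif}(c)\le|c-c_0|$.

For the lower bound, let $V_c=h_c(\bar D_{1/2})$. By Lemma 4, $|h_c'|\ge m>0$ on $\bar D_{1/2}$ for $c$ near $c_0$. So $F_c(V_c)=h_c(\bar D_{|\lambda|/2})$ is at distance at least $m\epsilon/2$ from $\partial V_c$.

For $r\le1$, a word of length $p$ with parameters in $\bar B(c,r)$ differs from $F_c$ on $V_c$ by at most $Cr$, where $C$ is independent of $c$. If $r=m\epsilon/(4C)$, every such word maps $V_c$ into itself. Hence $V_c\subset\hat K(c,r)$, and $r_{\rm bif}(c)\ge m\epsilon/(4C)$.

### 4.5. Proof that $r_{\rm con}(c)=o(\epsilon)$

Suppose not. Then there are $\eta>0$ and a sequence $c\to c_0$ along which
$$0\in\hat K_c:=\hat K(c,\eta\epsilon).$$
Varying the last parameter of $F_c$ gives
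$$F_c(\hat K_c)+\bar D_{\eta\epsilon}\subset\hat K_c . \tag{3}$$

**Claim.** *For each $0<s<1$, eventually $h_c(\bar D_s)\subset\hat K_c$.*

*Proof.* Fix $s'\in(s,1)$, and let
$$E_c=\{w\in\bar D_{s'}:h_c(w)\in\hat K_c\}.$$
By Lemma 4, there is $\kappa\in(0,s']$ such that eventually $\kappa|h_c'|\le\eta$ on $\bar D_{s'}$.

If $w\in E_c$, then $\bar B(\lambda w,\kappa\epsilon)$ lies in $\bar D_{s'}$. By (3), it lies in $E_c$. Induction gives
$$\bar B\big(\lambda^nw,\ \kappa(1-|\lambda|^n)\big)\subset E_c\qquad(w\in E_c,\ n\ge1). \tag{4}$$

Take $w_c$ with $|w_c|=R_c>s'$ such that $h_c(w_c)$ is a critical point of $F_c$. For $n\ge1$, the point $h_c(\lambda^nw_c)$ lies on the $f_c$-orbit of $0$, and hence in $\hat K_c$. So $E_c$ contains a point $w$ with $|\lambda|s'<|w|\le s'$.

Let $n$ be the first integer with $|\lambda^nw|\le s$. As $c\to c_0$, we have $|\lambda^nw|\to s$ and $|\lambda|^n\to s/s'$.

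Put $\delta=\kappa(1-s/s')$. Fix $N$ such that the set $\{s\lambda_0^j:0\le j\le N\}$ is $\delta/2$-dense in $\partial D_s$. Consider the disks (4) with exponents $n,\dots,n+N$. Their radii tend to $\delta$, and their centres are within $o(1)$ of a rotated copy of this finite set. So they eventually cover $\partial D_s$.

Thus $\hat K_c$ contains the Jordan curve $h_c(\partial D_s)$, and therefore its inside. ∎

Let $U_c$ be the component of $\operatorname{int}\hat K_c$ containing $z(c)$. By the Claim and Lemma 4, each compact subset of $\Delta$ eventually lies in $U_c$.

On the other hand, every neighbourhood of a point of $\partial\Delta$ contains a point that escapes under $f_{c_0}$. That point also escapes under $f_c$ for $c$ near $c_0$, so it is not in $U_c$. Hence $U_c\to\Delta$ in the sense of Carathéodory.

By the kernel theorem, the Riemann maps $\psi_c:\mathbb D\to U_c$ with $\psi_c(0)=z(c)$ and $\psi_c'(0)/h'(0)>0$ converge locally uniformly to $h$.

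The set $F_c(U_c)+D_{\eta\epsilon}$ is open, connected and contains $z(c)$. By (3), it lies in $U_c$. The self-maps $g_c=\psi_c^{-1}\circ F_c\circ\psi_c$ of $\mathbb D$ fix $0$, and $g_c'(0)\to\lambda_0$. By the Schwarz lemma, $g_c(w)\to\lambda_0w$ locally uniformly.

Lemma 2 now gives, for each $t<1$,
$$\eta\epsilon\int\frac1{|\psi_c'(g_c(t\zeta))|}\le1-|\lambda|^2\le2\epsilon .$$
Divide by $\epsilon$ and let $c\to c_0$. We get $\int|h'(t\zeta)|^{-1}\le2/\eta$ for all $t<1$, contradicting Lemma 3.

### 4.6. The last assertion

The set $\{r_{\rm con}<r_{\rm bif}\}$ is open, because both radii are continuous. We have shown that its intersection with $W$ accumulates at every bounded type point of $\partial W$. These points are dense in $\partial W$. Finally, the boundaries of the hyperbolic components are dense in $\partial\mathcal M$, since every point of $\partial\mathcal M$ is a limit of superattracting parameters. ∎

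## 5. Proof of Theorem C

### 5.1. Part 1

For $0\le c\le1/4$, the disk $\bar D_{1/2}$ is invariant for $S=\bar B(c,1/4-c)\subset\bar D_{1/4}$. With (K4), this gives the result. The case $c=-3/4\in\partial\mathcal M$ also follows from (K4).

For the remaining values, write
$$c=3\rho^2-\tfrac34,\qquad r=2\rho^3,\qquad\sigma=\sqrt{1-\rho^2},\qquad0<\rho\le\tfrac12 .$$
Then $r=\frac14(1+4c/3)^{3/2}$. We prove that $r_{\rm bif}(c)\le r\le r_{\rm con}(c)$.

**Upper bound.** Put $z_0=\rho^2-\frac12+i\rho\sigma$ and $b=c-r(\rho+i\sigma)$. Direct calculation gives
$$|z_0|=\tfrac12,\qquad f_b(z_0)=\bar z_0,\qquad|b-c|=|\bar b-c|=r .$$
The antiholomorphic map $\alpha(z)=\overline{f_b(z)}$ fixes $z_0$. So the polynomial $g=\alpha\circ\alpha=f_{\bar b}\circ f_b$ fixes $z_0$, with multiplier $4|z_0|^2=1$.

The critical points of $g$ are $0$ and the points of $\alpha^{-1}(0)$. One of them is attracted to the parabolic point $z_0$. Hence $\alpha^n(0)\to z_0$, and so all of them are attracted to $z_0$. Thus $g$ has no attracting cycle in $\mathbb C$. By Lemma 1, $\hat K(c,r')=\emptyset$ for every $r'>r$.

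For the lower bound, it suffices to find a compact set $H\ni0$ with $f_c(H)+\bar D_r\subset H$.

**Lower bound for $3/8\le\rho\le1/2$.** Let $a=2\rho^2-\frac12\in[-\frac7{32},0]$ and $H=\bar B(a,\rho)$. Then $0\in H$, and
$$|f_c(a+\rho e^{i\phi})-a|^2=|2a\rho^2+2a\rho e^{i\phi}+\rho^2e^{2i\phi}|^2=(\rho-r)^2+8a\rho^4(\cos\phi+\rho)^2 .$$
Since $a\le0$, this is at most $(\rho-r)^2$. The maximum principle gives the required inclusion.

**Lower bound for $0<\rho\le3/8$.** Let $k=\frac32-2\rho^2$, and take the hexagon
$$H=\{x+iy:\ |x|\le\tfrac34,\ \ \rho|x|+\sigma|y|\le\rho k\}.$$
For $z=x+iy\in H$, put $u=|x|\le\frac34$ and $v=\sigma|y|/\rho\le k-u$. Write $f_c(z)=x'+iy'$. Then
$$x'=u^2-\rho^2v^2/\sigma^2+c,\qquad\sigma|y'|=2\rho uv .$$
The vectors $(\pm\rho,\pm\sigma)$ have length one. So we must check that
$$\pm x'+2uv\le k-r/\rho=\tfrac32-4\rho^2,\qquad \pm x'+r\le\tfrac34 .$$
Using $\frac34\le k\le\frac32\sigma$ and $\rho\le\frac38$, we have
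$$\begin{aligned}
-x'+2uv&\le-u^2+\tfrac{\rho^2}{\sigma^2}(k-u)^2+2u(k-u)-c\\
&=\tfrac32-4\rho^2-\big(3-\tfrac{\rho^2}{\sigma^2}\big)\big(u-\tfrac12+\rho^2\big)^2\le\tfrac32-4\rho^2,\\
x'+2uv&\le2ku-u^2+c\le\tfrac32k-\tfrac9{16}+c=\tfrac{15}{16}\le\tfrac32-4\rho^2,\\
-x'+r&\le\tfrac94\rho^2-c+r=\tfrac34-\rho^2\big(\tfrac34-2\rho\big)\le\tfrac34,\\
x'+r&\le\tfrac9{16}+c+r\le\tfrac9{16}.
\end{aligned}$$
This proves Part 1. ∎

### 5.2. Part 2

Let $\nu=e^{i\varphi}$. For $s>0$, put
$$H_s=\bar B(-s\nu,s)=\{0\}\cup\{w:\operatorname{Re}(-\nu/w)\ge1/(2s)\}.$$
Then $H_s+H_t=H_{s+t}$. In the coordinate $w=z-1/2$, the maps $f_a$ with $a\in\bar B(c,r)$ become $w\mapsto w+w^2+u$ with $u\in H_r$. The critical point $w=-1/2$ lies in $H_{1/3}$, because $2\cos\varphi\ge3/2$.

For $w\in H_{1/3}$ we have $(1+w)/\nu\in\bar B(\bar\nu-\frac13,\frac13)$. Inverting this disk gives
$$\operatorname{Re}\frac\nu{1+w}\ge\frac{\cos\varphi-2/3}{1-\frac23\cos\varphi}\ge\frac16 .$$
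Hence, for $w\neq0$,
$$\operatorname{Re}\frac{-\nu}{w+w^2}=\operatorname{Re}\frac{-\nu}w+\operatorname{Re}\frac\nu{1+w}\ge\frac53 .$$
So $w+w^2\in H_{3/10}$. Since $3/10+r\le1/3$, the disk $H_{1/3}$ is invariant. Therefore
$$r\le r_{\rm con}(c)\le r_{\rm bif}(c)\le\operatorname{dist}(c,\partial\mathcal M)\le|c-\tfrac14|=r. \qquad ∎$$

### 5.3. Part 3

Let $r=r_{\rm bif}(c)$ and $\hat K=\hat K(c,r)$. Choose $b=c+r\nu\in\partial\mathcal M$ with $|\nu|=1$. By Lemma 1, each $f_a$ with $a\in B(c,r)$ has an attracting cycle in $\hat K$. So $B(c,r)$ lies in one hyperbolic component $W$, of period $p$, say. Letting $a\to b$, we obtain an indifferent cycle $(z_j)$ of $f_b$ in $\hat K$.

*No $z_j$ lies in $\operatorname{int}\hat K$.* Suppose that $z_j$ lies in a component $U$ of $\operatorname{int}\hat K$. By the Schwarz lemma, $f_b^p(U)=U$. Varying the last parameter gives $U+t(c-b)\subset\operatorname{int}\hat K$ for $0\le t\le1$. By connectedness, $U+(c-b)\subset U$. This is impossible for a bounded set.

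*Every $z_j$ is real and positive.* Suppose that some $z_j$ is not. Since $z_j\ne0$, there is $v$ with
$$\operatorname{Re}(v\bar\nu)<0<\operatorname{Re}(z_jv\bar\nu).$$
For small $t>0$, the point $z=z_j+tv$ lies in $B(z_j-r\nu,r)=B(f_c(z_{j-1}),r)\subset\hat K$. Moreover,
$$|z_{j+1}-f_c(z)|=|r\nu-2tz_jv-t^2v^2|<r .$$
So $z_{j+1}\in B(f_c(z),r)\subset\operatorname{int}\hat K$, a contradiction.

It follows that $b$ is real. Since $f_b$ is increasing on $(0,\infty)$, the cycle is a fixed point. Being indifferent, it equals $1/2$, and $b=1/4$. The only hyperbolic component with $1/4$ on its boundary is the main cardioid. ∎

### 5.4. Part 4

By (K3), $r_{\rm con}(-1)=r_{\rm bif}(-1)$. Write $B_j=\bar B(a_j,\rho_j)$, with indices modulo 2.

Disks satisfying (1) lie in the filled Julia set of $f_{-1}$. By compactness, a largest admissible value $r_*$ exists. Clearly $r_*\le r_{\rm bif}(-1)$. The admissible values of $r$ form a semialgebraic set defined over $\mathbb Q$, by the Tarski–Seidenberg theorem. So $r_*$ is algebraic.

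For real $a,a'$ and $\rho>0$, let
$$N(a,\rho,a')=\max_{|z-a|\le\rho}|f_{-1}(z)-a'| .$$
Condition (1) says that $N(a_j,\rho_j,a_{j+1})+r\le\rho_{j+1}$ for $j=0,1$. With $t=a'+1-a^2$, $z=a+\rho e^{i\phi}$ and $x=\cos\phi$, we have
$$N^2=\max_{-1\le x\le1}\Big[4a^2\rho^2+(\rho^2+t)^2+4a\rho(\rho^2-t)x-4t\rho^2x^2\Big]. \tag{5}$$

**The numerical bound.** If $t>0$, maximizing over all real $x$ gives $N\le(\rho^2+t)\sqrt{1+a^2/t}$. Take
$$B_0=\bar B(0.0056,\ 0.234),\qquad B_1=\bar B(-0.9986,\ 0.09665).$$
The two values of $t$ are $0.00136864$ and $0.00839804$. The corresponding values of $N$ are at most $0.05677$ and $0.19412$. So (1) holds with $r=0.03988$.

**Smoothness at an optimum.** Now take $r=r_*$ and disks satisfying (1). Neither centre is $0$. Indeed, $8(1+r)(r^2+3r)>1$ for $r\ge0.03988$, so for every $\delta\geq 0$,
$$f_{-1+r}(f_{-1-r}(i\delta))\ge2(1+r)\delta^2+r^2+3r>\delta .$$
This excludes $B_j=\bar D_\delta$.

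When $a\ne0$, the maximizing $x$ in (5) is unique. For $t>0$, the bracket is strictly concave in $x$. For $t\le0$, it is convex with a nonzero linear term. Hence $N$ is $C^1$ near our configuration, and its derivatives can be computed with the maximizer held fixed.

Let $z_j=a_j+\rho_j\nu_j$, with $|\nu_j|=1$, be a maximizing point. Let $\mu_j$ be the unit vector in the direction of $f_{-1}(z_j)-a_{j+1}$. Maximality on the disk gives $z_j\nu_j=|z_j|\mu_j$. So at $(a_j,\rho_j,a_{j+1})$,
$$\partial_\rho N=2|z_j|,\qquad\partial_aN=2|z_j|\operatorname{Re}\nu_j,\qquad\partial_{a'}N=-\operatorname{Re}\mu_j .$$

**A parabolic word.** Decreasing $r$ strictly relaxes both constraints, so the Karush–Kuhn–Tucker conditions hold. They give $\kappa_0,\kappa_1\ge0$ with $\kappa_0+\kappa_1=1$ and
$$2|z_j|\kappa_j=\kappa_{j-1},\qquad2|z_j|\kappa_j\operatorname{Re}\nu_j=\kappa_{j-1}\operatorname{Re}\mu_{j-1}.$$
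Both multipliers are therefore positive, so both constraints are equalities. We also get
$$4|z_0z_1|=1,\qquad\mu_j\in\{\nu_{j+1},\bar\nu_{j+1}\}.$$

We now follow points together with their normal vectors, as in the boundary map approach of [LRT]. The map $f_{-1+r\mu_j}$ sends $z_j$ to $a_{j+1}+\rho_{j+1}\mu_j$, and its derivative sends $\nu_j$ to $2|z_j|\mu_j$. Thus it carries the pair $(z_j,\nu_j)$ to $(z_{j+1},\nu_{j+1})$ or to the complex conjugate pair.

At a conjugate pair, use the conjugate parameter. After two or four steps we return to $(z_0,\nu_0)$. The resulting word has all its parameters in $\bar B(-1,r_*)$. It fixes $z_0$ with a multiplier that is positive and has modulus one, so $z_0$ is parabolic. By (K5), $r_{\rm bif}(-1)\le r_*$. ∎

## References

[AHS] A. M. Alves, G. A. Honorato Gutiérrez, M. Salarinoghabi, *Random dynamics of a family of cubic polynomials*, arXiv:2603.10209.

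[BBR] R. Brück, M. Büger, S. Reitz, *Random iterations of polynomials of the form $z^2+c_n$: connectedness of Julia sets*, Ergodic Theory Dynam. Systems 19 (1999).

[BH] B. Branner, J. H. Hubbard, *The iteration of cubic polynomials, Part II*, Acta Math. 169 (1992).

[BP] X. Buff, C. L. Petersen, *On the size of linearization domains*, Math. Proc. Cambridge Philos. Soc. 145 (2008).

[DH] A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85.

[E] Y. Endo, *Polynomial random dynamical systems with complete connections and the probability of tending to infinity*, arXiv:2603.20653.

[GJ] J. Graczyk, P. Jones, *Dimension of the boundary of quasiconformal Siegel disks*, Invent. Math. 148 (2002).

[LRT] J. S. W. Lamb, M. Rasmussen, W. H. Tey, *Bifurcations of the Hénon map with additive bounded noise*, arXiv:2504.02776.

[LZ] K. Lech, A. Zdunik, *Total disconnectedness of Julia sets of random quadratic polynomials*, Ergodic Theory Dynam. Systems 42 (2022).

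[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[S] H. Sumi, *Random complex dynamics and semigroups of holomorphic maps*, Proc. London Math. Soc. 102 (2011).

[W] T. Watanabe, *On the stochastic bifurcations regarding random iterations of polynomials of the form $z^2+c_n$*, arXiv:2206.06702.

[Y] J.-C. Yoccoz, *Petits diviseurs en dimension 1*, Astérisque 231 (1995).

[Z] G. Zhang, *All bounded type Siegel disks of rational maps are quasi-disks*, Invent. Math. 185 (2011).
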